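\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\zZ}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\gp}[1]{\mathtt{#1}}

\begin{document}
\title{Entanglements of prime division fields via branch points}
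\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels and Morrow determined which unexplained entanglements between two prime division fields occur for infinitely many $j$-invariants over $\Q$, and parametrized the curves that have them. Their proof is a computer enumeration of subgroups of $\GL_2(\zZ{pq})$, followed by the computation of 24 modular curves. Starting from the known classification at prime level, we give a proof that can be checked by hand. We read off generators for the relevant quadratic and cubic fields from branch points, and exclude the other cases by ramification. The proof also shows that the number of distinct pairs of level and type is eight, rather than the stated nine.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $E/\Q$ be an elliptic curve. The Galois action on its torsion gives representations
\[
\rho_{E,n}\colon \Gal(\overline{\Q}/\Q)\to\GL_2(\zZ{n}),
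\]
and the kernel of $\rho_{E,n}$ cuts out the division field $K_n=\Q(E[n])$. For distinct primes $p$ and $q$, the image of $\rho_{E,pq}$ has index $[K_p\cap K_q:\Q]$ in the product of the images of $\rho_{E,p}$ and $\rho_{E,q}$. Passing from prime level to level $pq$ therefore means understanding $K_p\cap K_q$. Since $\zeta_n\in K_n$, roots of unity account for some of these intersections, as Serre observed \cite{Ser72}. Daniels and Morrow \cite{DM22} asked which others occur infinitely often.

\subsection*{Main contributions}
This article gives a short proof of their answer, with no search through subgroups. We use their terminology.

\begin{defn}\label{def:ent}
Let $p<q$ be primes and put $K=K_p\cap K_q$. If $K\neq\Q$, then $E$ has a \textbf{$(p,q)$-entanglement} of \textbf{type} $T=\Gal(K/\Q)$. It is \textbf{unexplained} if $K\not\subseteq\Q(\zeta_{pq})$.
\end{defn}

In \cite{DM22} the last condition is phrased as an inequality between two group indices. By Galois theory those indices are $[K\cap\Q(\zeta_{pq}):\Q]$ and $[K:\Q]$, so the definitions agree.

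\begin{example}
Suppose that $j(E)=t^3$. Modulo squares, the discriminant of $E$ is
\[
j(E)-1728=(t-12)(t^2+12t+144).
\]
The mod $3$ image normalizes a Cartan subgroup. This subgroup defines a double cover of the $t$-line, which can branch only where $t^3=1728$. A branch locus is Galois stable and has even size, so it consists of the roots of $t^2+12t+144$. The fiber over the cusp then shows that $\sqrt{t^2+12t+144}\in K_3$. This square root also lies in $K_2$ when $t-12$ is a square. We have recovered a family of \cite[\S6]{DM22} without using a division polynomial.
\end{example}

\subsection*{Statement of results}
Table \ref{tab:families} lists families of elliptic curves. Each has a level $(p,q)$ and a type, and attaches an explicit field $F$ to each of its members.

\begin{thmx}\label{thm:main}
\begin{enumerate}
\item The pairs $((p,q),T)$ for which infinitely many $\overline{\Q}$-isomorphism classes of elliptic curves over $\Q$ contain a curve with an unexplained $(p,q)$-entanglement of type $T$ are exactly
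\begin{gather*}
((2,q),\zZ2)\quad\text{for } q=3,5,7,13,\\
((2,3),S_3),\qquad ((2,5),S_3),\qquad ((2,7),\zZ3),\qquad ((3,5),\zZ2).
\end{gather*}
\item Fix primes $p<q$. For $j(E)$ outside a finite set, $E$ has an unexplained $(p,q)$-entanglement if and only if it belongs to a family of level $(p,q)$ in Table \ref{tab:families} with $F\not\subseteq\Q(\zeta_{pq})$. In that case $K_p\cap K_q$ is the largest of the fields $F$ given by the families of level $(p,q)$ that contain $E$.
\end{enumerate}
\end{thmx}

The $j$-invariants in these families are parametrized by 22 projective lines and two elliptic curves of rank one, as in \cite{DM22}.

\begin{remark}
This is \cite[Theorem A]{DM22}, with one correction. That theorem gives the number of pairs as nine, but its tables \cite[\S8]{DM22} contain exactly the eight pairs above. The pair $((2,7),\zZ2)$ occurs there in both genus $0$ and genus $1$, and appears to have been counted twice. The finite exceptional set in (2) is implicit in \cite{DM22}, where modular curves with finitely many rational points are set aside. We do not determine it either.
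\end{remark}

\subsection*{Overview of proof of Theorem \ref{thm:main}}
The proof in \cite{DM22} enumerates the admissible subgroups of genus at most one at nine composite levels, computes ranks, and extracts maximal groups. It then finds models, mostly by means of Siegel functions. We replace this with three steps.

\medskip\noindent\underline{\sc Step 1}: The terms of the genus formula are multiplicative in the level, and this gives $p\leq 3$. The other unwanted cases are removed by ramification at cusps or elliptic points, together with a few known ranks.

\medskip\noindent\underline{\sc Step 2}: The relevant quadratic and cubic subfields of $K_q$ come from cyclic covers of a line. The branch points determine such a cover up to a constant, and one cusp determines the constant up to a cyclotomic factor.

\medskip\noindent\underline{\sc Step 3}: We compare the resulting generators with those for $K_p$, modulo squares or cubes. Most factors cancel, and what is left is the equation of the family.

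\subsection*{Related results}
The family of type $S_3$ and level $(2,3)$ is due to Brau--Jones \cite{BJ16}. Jones--McMurdy \cite{JM22} classified non-abelian entanglements in genus zero, including the family of level $(2,5)$. Daniels, Lozano-Robledo, and Morrow \cite{DLRM23} analyze abelian entanglements according to the images mod $p$ and mod $q$, as we do, but they rely on the computations of \cite{DM22,DGJ22}. Frengley \cite{Fre21} studies curves on which the Cartan fields at two primes coincide; we exclude such curves in Section \ref{sec:three}.

Two ideas are taken from \cite[\S\S5--7]{DM22}. One is to compare the discriminant with a quadratic subfield of $K_q$ over a curve of level $q$. The other is to obtain the twist-dependent families by twisting by the discriminant and applying an isogeny. Models equivalent to our curves $\cE_s$ appear in Zywina \cite{Zyw15}. No result of \cite{DM22} is used in the proof.

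\subsection*{Comments on computations}
We quote the classification of images at prime level and a few entries of Cremona's tables. These were obtained with machine help, and \cite{DM22} depends on the same kind of input. The remaining calculations are small genus counts and polynomial identities, all of which are displayed.

\subsection*{Outline of paper}
Section \ref{sec:prelim} states the results we quote. Section \ref{sec:groups} contains the group theory, and Section \ref{sec:gens} finds the generators. Sections \ref{sec:two} and \ref{sec:three} treat $p=2$ and $p=3$. The formulas and families are collected in Section \ref{sec:tables}.

\subsection*{Conventions}
\subsubsection*{Groups}
We write $\ell\gp{B}$, $\ell\gp{Ns}$, and $\ell\gp{Nn}$ for the Borel subgroup of $\GL_2(\F_\ell)$ and the normalizers of the split and non-split Cartan subgroups. The group $\gp{5S4}$ is the preimage of $S_4\subset\mathrm{PGL}_2(\F_5)$. For a matrix group $M$, put $M^1=M\cap\SL_2$.

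\subsubsection*{Elliptic curves and fields}
The curve $E$ has discriminant $\Delta$, invariant $j$, quadratic twists $E^{(D)}$, and mod $\ell$ image $G_\ell$, taken up to conjugacy. We write $a\sim b$ if $a/b\in\Q^{\times2}$; thus $\Delta\sim j-1728$ when $j\neq1728$. Put $\ell^*=(-1)^{(\ell-1)/2}\ell$, $\delta=\sqrt{-3}$, and $\omega=(-1+\delta)/2$.

\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Modular curves}
For the standard facts in this subsection, see \cite[Chapters 1 and 6]{Shi71} and \cite[\S2]{SZ17}. If $M\subseteq\GL_2(\zZ N)$ has surjective determinant, let $X_M/\Q$ be the modular curve of $\pm M$. An elliptic curve with mod $N$ image in $M$ gives a rational point of $X_M$. Over $\mathbb{C}$ the curve depends only on $M^1$, and we also write $X_B$ for $B\subseteq\SL_2(\zZ N)$.

The \emph{signature} $(n;e_2,e_3,e_\infty)$ of $X_B$ records its degree over the $j$-line, its numbers of elliptic points of orders $2$ and $3$, and its number of cusps. In terms of the $n$ cosets of $\pm B$, the numbers $e_2$ and $e_3$ count the fixed points of elements of $\SL_2(\Z)$ of orders $4$ and $3$, and $e_\infty$ counts the orbits of $u=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$. The genus $g$ satisfies
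\begin{equation}\label{eq:genus}
12(g-1)=n-3e_2-4e_3-6e_\infty .
\end{equation}

\begin{lemma}\label{lem:sig}
Let $p\neq q$ be primes, and let $A\subseteq\SL_2(\F_p)$ and $B\subseteq\SL_2(\F_q)$ contain $-I$.
\begin{enumerate}
\item The signature of $X_{A\times B}$ is the entrywise product of those of $X_A$ and $X_B$.
\item Let $-I\in H'\subseteq\SL_2(\F_p)\times B$, and suppose that $H'$ contains no $(\sigma,I)$ with $\sigma$ of order $p$. Then $X_{H'}\to X_B$ has ramification index divisible by $p$ at every cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coset space is a product, and the orbits of $u$ on its two factors have coprime lengths.

(2) The cusps of $X_B$ have width $1$ or $q$. If a cusp of $X_{H'}$ had width $w$ prime to $p$, then $H'$ would contain a conjugate of $u^{wq}$, which has the excluded form.
\end{proof}

Now let $\ell$ be an odd prime and $-I\in M\subseteq\GL_2(\F_\ell)$. The full level curve $X(\ell)$, whose field of constants is $\Q(\zeta_\ell)$, is Galois over $X_M$ with group $M/\pm I$. We use three properties of this cover.
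\begin{itemize}
\item[(X1)] Its inertia groups have order $2$ at the simple zeros of $j-1728$, order $3$ at the simple zeros of $j$, and order $1$ or $\ell$ at the cusps. The others are trivial.
\item[(X2)] Every cusp of $X(\ell)$ has residue field $\Q(\zeta_\ell)$.
\item[(X3)] If $P\in X_M(\Q)$ lies over $j(E)\neq0,1728$, then in a suitable basis $\rho_{E,\ell}$ takes values in $M$, and modulo $\pm I$ it gives the Galois action on the fiber over $P$.
\end{itemize}

\subsection{Images at prime level and ranks}

\begin{theorem}[{\cite[\S1 and Appendix]{SZ17}; see also \cite[\S1]{Zyw15}}]\label{thm:prime}
Let $\ell$ be an odd prime. For $j(E)$ outside a finite set, one of the following holds:
\begin{itemize}
\item $G_\ell$ is $\GL_2(\F_\ell)$ or $\gp{5S4}$;
\item \emph{(Borel case)} $G_\ell\subseteq\ell\gp{B}$ and $\ell\in\{3,5,7,13\}$;
\item \emph{(Cartan case)} $G_\ell$ is $\gp{3Ns}$, $\gp{3Nn}$, $\gp{5Ns}$, $\gp{5Nn}$, $\gp{7Ns}$, $\gp{7Nn}$, $\gp{11Nn}$, or has index $3$ in $\gp{5Nn}$.
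\end{itemize}
\end{theorem}

The tables of \cite{SZ17} list $\pm G_\ell$. Outside the Borel case $-I$ is a square in that group, so $G_\ell=\pm G_\ell$. The signatures and the maps $j=J_M(t)$ that we need are recorded in Section \ref{sec:tables}.

\begin{lemma}\label{lem:rank}
The following curves have finitely many rational points:
\begin{enumerate}
\item every $X_M$ of positive genus with $M\subseteq\GL_2(\zZ{10})$;
\item $X_M$ for $M=\gp{3B}\times\gp{5B}$, $\gp{3B}\times\gp{7B}$, and $\gp{3Ns}\times\gp{5B}$;
\item $-7y^2=x^3-4x^2+3x+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), Faltings' theorem \cite{Fal83} lets us assume that the genus is $1$. Every simple factor of the Jacobian of a modular curve of level $N$ is isogenous to a factor of $J_1(N^2)$ \cite[Theorem A.1.7]{RSZB22}, so the conductor divides $100$. The curves in (2) are $X_0(15)$, $X_0(21)$, and an elliptic curve of conductor $15$ \cite[Lemma 5.7]{FLHS15}. The curve in (3) is \texttt{196b1}. By \cite{Cre97}, this last curve has rank $0$, as does every elliptic curve whose conductor is $15$, $21$, or a divisor of $100$.
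\end{proof}

\section{\bf Group theoretic constraints on entanglements}\label{sec:groups}

\subsection*{Notation}
Fix primes $p<q$, and let $K$ and $T$ be as in Definition \ref{def:ent}. Let $G\subseteq G_p\times G_q$ be the mod $pq$ image, and put $H=G^1$. The fixed field of $H$ is $\Q(\zeta_{pq})$, so the entanglement is unexplained exactly when $H$ acts non-trivially on $K$.

\emph{From now on, statements about $E$ are made for $j(E)$ outside a finite set depending on $p$ and $q$.} We discard $0$, $1728$, the exceptions to Theorem \ref{thm:prime}, and the values at which a parameter is infinite or one of our formulas has a zero or pole. There are finitely many possibilities for $G$, so we may also discard $E$ whenever $X_G(\Q)$ is finite. By Faltings' theorem, this applies whenever $X_H$ covers a curve of genus at least $2$.

\begin{lemma}\label{lem:sub}
Let $\ell\in\{p,q\}$ be odd, and let $L\subseteq K_\ell$ be Galois over $\Q$.
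\begin{enumerate}
\item If $G_\ell=\GL_2(\F_\ell)$ with $\ell\geq5$ and $L$ is solvable, then $L\subseteq\Q(\zeta_\ell)$.
\item Let $G_\ell$ be $\GL_2(\F_3)$ or $\gp{5S4}$. If $L$ is abelian or $3\nmid[L:\Q]$, then $L\subseteq\Q(\zeta_\ell)$. The field $K_\ell$ has a unique $S_3$-subfield.
\item In the Borel case, let $\chi$ be the character on a stable line and let $\varepsilon=\det\rho_{E,\ell}$. If $\ell\nmid[L:\Q]$, then $L$ is abelian and its characters lie in $\langle\chi,\varepsilon\rangle$.
\item In the Cartan case, call the quadratic field cut out by the Cartan subgroup the \emph{Cartan field}. Together with $\zeta_\ell$ it generates the maximal abelian subfield of $K_\ell$. If $L$ is an $S_3$-field, then it contains the Cartan field, and $G_\ell$ is $\gp{5Nn}$, $\gp{7Ns}$, or $\gp{11Nn}$.
\item We have $\Q(\omega,j^{1/3})\subseteq K_3$. If $\ell=3$ divides $[L:\Q]$, then this is an $S_3$-field contained in $L$.
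\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\SL_2(\F_\ell)$ is perfect.

(2) Here $G_\ell^1\simeq\SL_2(\F_3)$ is generated by elements of order $3$. The commutator subgroup of $G_\ell$ maps onto $A_4$, so it has index at most $2$ in $G_\ell^1$ and hence equals $G_\ell^1$. A surjection onto $S_3$ kills the scalars, and $S_4$ has only one quotient $S_3$.

(3) The common kernel of $\chi$ and $\varepsilon$ in $G_\ell$ is an $\ell$-group.

(4) Let $N$ be the normalizer of the Cartan subgroup $C$. Then $[N,N]=\{c/\bar c:c\in C\}=C^1$, which is the kernel of the surjection $N\to\F_\ell^\times\times N/C$. A subgroup of index $3$ in $\gp{5Nn}$ is non-abelian of order $16$ and surjects onto the same group of order $8$. This proves the first claim. A surjection $N\to S_3$ maps both $C$ and $C^1$ onto $A_3$, so $3$ divides $|C^1|$. This order is $\ell-1$ in the split case and $\ell+1$ in the non-split case.

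(5) The fixed field of $G_3\cap Q_8$, where $Q_8\subset\SL_2(\F_3)$ is the quaternion group, is $\Q(\omega,\Delta^{1/3})=\Q(\omega,j^{1/3})$ \cite[\S5.3]{Ser72}. If $3\mid[L:\Q]$, this field has degree divisible by $3$, so its group is $S_3$. Moreover, $\Gal(K_3/L)$ is then a normal $2$-subgroup of $G_3$, so its image in $S_3$ is trivial.
\end{proof}

\begin{prop}\label{prop:small}
If $E$ has an unexplained $(p,q)$-entanglement, then $p\leq3$. If $q\geq5$, then also $G_q\neq\GL_2(\F_q)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:prime}, the only possible non-abelian composition factor of $G_\ell$ is $\PSL_2(\F_\ell)$. Hence the common quotient $T$ of $G_p$ and $G_q$ is solvable. By Lemma \ref{lem:sub}(1), $G_\ell$ is a proper subgroup for each $\ell\in\{p,q\}$ with $\ell\geq5$.

If $p\geq5$, then $G\subseteq M\times M'$ for groups $M$, $M'$ of levels $p$, $q$ in Table \ref{tab:sig}. The signature of $M'$ satisfies $e_2',e_3',e_\infty'\leq n'/4$, and that of $M$ satisfies $3e_2+4e_3+6e_\infty\leq n+12<4n$. By Lemma \ref{lem:sig}(1), the right side of \eqref{eq:genus} is positive for $M\times M'$. So the genus is at least $2$.
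\end{proof}

The next lemma lets us discard covers of genus one curves without knowing their ranks or equations.

\begin{lemma}\label{lem:ram}
Let $(p,A,m)$ be $(2,A_3,3)$ or $(3,Q_8,4)$, so that $A\subset\SL_2(\F_p)$. Let $q\geq5$, and let $B\subseteq\SL_2(\F_q)$ contain $-I$ and an element of order $m$. If the entanglement is unexplained and $H\subseteq A\times B$, then $X_H\to X_{A\times B}$ is ramified. In particular, if $X_{A\times B}$ has genus $1$, then $X_H$ has genus at least $2$.
\end{lemma}

\begin{proof}
Suppose that the map is unramified. Take $\sigma\in A$ and $\tau\in B$ of order $m$. The elements of order $m$ form a single conjugacy class in each of $\SL_2(\F_p)$ and $\SL_2(\F_q)$, so $(\sigma,\tau)$ lifts to an elliptic element of $\SL_2(\Z)$. As there is no ramification at its fixed point, $(\sigma,\tau)\in\pm H$. Since $(\sigma,\tau)$ is a power of its negative, it lies in $H$.

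Now vary $\sigma$ with $\tau$ fixed. The quotients $\sigma'\sigma^{-1}$ generate $A$, so $H=A\times B_0$ for some $B_0\subseteq B$. The first factor fixes $K_q$ and the second fixes $K_p$. Thus $H$ fixes $K$, a contradiction.
\end{proof}

\section{\bf Generators for subfields of division fields}\label{sec:gens}

In this section we use the functions $J_M,d,h,U,V,W$ of Subsection \ref{sub:maps}.

\subsection{Quadratic subfields that depend only on $j$}

\begin{lemma}\label{lem:quad}
Let $M$ be $\gp{3Ns}$, $\gp{3Nn}$, $\gp{5Nn}$, $\gp{7Ns}$, $\gp{7Nn}$, $\gp{5B}$, or $\gp{13B}$, let $\ell$ be its level, and let $j(E)=J_M(t)$ with $t\in\Q$. Then $K_\ell$ contains $\Q(\sqrt{\ell^*},\sqrt{d(t)})$. This field contains every quadratic subfield of $K_\ell$ if either $M$ is a Cartan normalizer and $[M:G_\ell]$ divides $3$, or $M$ is a Borel subgroup and $d(t)\not\sim1,\ell$.
\end{lemma}

\begin{proof}
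Let $\psi\colon M\to\{\pm1\}$ be the character whose kernel is the Cartan subgroup or, for $\gp{5B}$ and $\gp{13B}$, the Legendre symbol of the upper left entry. It is trivial on $-I$ and non-trivial on $M^1$. So it defines a geometrically connected double cover of $X_M=\mathbb{P}^1$ over $\Q$.

By (X1), the branch points are simple zeros of $J_M-1728$. Apart from at most one rational point, such zeros are roots of $d$. The polynomial $d$ is irreducible of even degree; the two quartics are Eisenstein at $7$, in $t+1$ for $\gp{7Ns}$ and in $t$ for $\gp{7Nn}$. The branch locus is non-empty, Galois stable, and of even size. Therefore the cover is $y^2=\lambda d(t)$ for some $\lambda\in\Q^\times$.

By (X2), $\lambda d(t_0)$ is a square in $\Q(\zeta_\ell)$ for every cusp $t_0$, where $d(\infty)$ means the leading coefficient. For a suitable cusp, $d(t_0)$ is itself a non-zero square in $\Q(\zeta_\ell)$:
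\begin{itemize}
\item for $\gp{5Nn}$, we have $d(\sqrt5)=-5(5-2\sqrt5)=5\bigl((\zeta_5-1)/(\zeta_5+1)\bigr)^2$ with $\zeta_5=e^{2\pi i/5}$;
\item for $\gp{7Nn}$, we have $d=-7(t+1)^2-2tf_2$, and the cusps are the roots of $f_2$;
\item in the other cases, $\infty$ is a cusp and $d$ is monic.
\end{itemize}
Hence $\lambda\sim1$ or $\ell^*$. By (X3), $\psi\circ\rho_{E,\ell}$ cuts out $\Q(\sqrt{\lambda d(t)})$, which proves the first claim. The second follows from Lemma \ref{lem:sub}(3) and (4), since $\langle\chi,\varepsilon\rangle$ contains at most three characters of order $2$.
\end{proof}

\subsection{Quadratic subfields that depend on the twist}\label{sub:twist}
For $q\in\{3,5,7,13\}$, define functions of $s$ by
\[
(t,r,y)=\begin{cases}(s,\ 1,\ 1)&q=3,7,\\ (s-11-1/s,\ s,\ s+1/s)&q=5,\\ (s-3-1/s,\ s,\ s+1/s)&q=13.\end{cases}
\]
Then $y^2=d(t)$, and for $q=5,13$ this is a parametrization of the conic $y^2=d(t)$. Evaluating the polynomials $U,V,W$ for $q\gp{B}$ at $t$, put
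\[
\cE_s\colon\ Y^2=X^3-27c_4X-54c_6,\qquad c_4=r^2U^3V,\quad c_6=-r^3U^4Wy.
\]
Since $UV^3-dW^2=1728t$, this curve has discriminant $6^{12}r^6U^8t$ and $j$-invariant $J_{q\gp{B}}(t)$.

\begin{lemma}\label{lem:twist}
Let $E=\cE_s^{(D)}$ with $s,D\in\Q^\times$. Then $\Delta\sim t$, and the quadratic subfields of $K_q$ are those of $\Q(\sqrt{q^*},\sqrt D)$.
\end{lemma}

\begin{proof}
First regard $\cE_s$ as a curve over $\Q(s)$. It has a $q$-isogeny, with character $\chi$ say. We use the standard description of inertia at places of bad reduction \cite[Chapters IV and V]{Sil94}. At a zero or pole of $t$, the function $j$ has a pole and the order of $c_4$ is divisible by $4$. The reduction is thus multiplicative, and inertia acts unipotently. At a zero of $U$, the reduction is potentially good and the order of the discriminant is divisible by $4$, so inertia acts with order dividing $3$. There are no other bad places.

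Let $m$ be the odd part of $q-1$. The character $\chi^m$ has $2$-power order, so it is unramified on $\mathbb{P}^1$ and therefore comes from $\Gal(\overline{\Q}/\Q)$. At $s=\infty$ the reduction is $Y^2=(X-3)^2(X+6)$, which is split multiplicative. By Tate's uniformization, $\chi$ restricts there to $1$ or $\varepsilon$. Hence $\chi^m\in\{1,\varepsilon^m\}$, and this persists when $s$ is specialized.

The isogeny character of $E$ is $\chi\chi_D$, where $\chi_D$ is the character of $\Q(\sqrt D)$. The $m$-th powers in $\langle\chi\chi_D,\varepsilon\rangle$ form the group $\langle\chi_D,\varepsilon^m\rangle$, and they include all its quadratic characters. Now apply Lemma \ref{lem:sub}(3).
\end{proof}

\subsection{Cubic subfields}

\begin{lemma}\label{lem:cardano}
If $v^2=j-1728$ and $\beta=(v+24\delta)/(v-24\delta)$, then $K_2(\omega)=\Q(\omega,v,\beta^{1/3})$.
\end{lemma}

\begin{proof}
Write $E\colon y^2=x^3+a_4x+a_6$ and $R^2=a_6^2/4+a_4^3/27$. Cardano's formula gives $K_2(\omega)=\Q(\omega,R,(a_6/2+R)^{1/3})$. For one choice of sign of $R$ we have $v=12\delta a_6/R$, and so $\beta=(a_6/2+R)/(a_6/2-R)=(a_6/2+R)^2(-3/a_4)^3$.
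\end{proof}

We treat $q=5$ and $q=7$ together, with the following notation:
\[
\begin{array}{c|cccc}
q&M&c&z^2&\eta\\\hline
5&\gp{5S4}&\sqrt5&t-3&1\\
7&\gp{7B}&1&t&\pi/\bar\pi
\end{array}
\qquad\qquad \pi=\frac{c+3\delta}{2},\quad\bar\pi=\frac{c-3\delta}{2},\quad k=\Q(c,\omega).
\]
For $q=5$, the elements of $M$ of determinant $\pm1$ have projective image $A_4$; let $\psi$ be a cubic character of this $A_4$. For $q=7$, let $\psi$ be the square of the upper left entry. Let $\Psi$ be the group of characters of $\Gal(\overline{\Q}/\Q(c))$ generated by $\psi\circ\rho_{E,q}$ and, when $q=7$, by $\varepsilon^2$. These characters cut out subfields of $K_q$. Since $[k:\Q(c)]=2$, Kummer theory embeds the characters of $\Gal(\overline{\Q}/\Q(c))$ of order dividing $3$ into $k^\times/k^{\times3}$.

\begin{lemma}\label{lem:cubic}
Suppose that $j(E)=J_M(t)$ with $z\in c\,\Q$, and put
\[
a=\frac{z-\pi}{z-\bar\pi},\qquad b=\frac{z+\pi}{z+\bar\pi}.
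\]
Then $K_2/\Q(c)$ is cyclic of degree dividing $3$. In $k^\times/k^{\times3}$, its characters correspond to $\langle a/b\rangle$, the group $\Psi$ corresponds to $\langle ab,\eta\rangle$, and the characters of $\Q(\zeta_q)/\Q(c)$ of order dividing $3$ correspond to $\langle\eta\rangle$.
\end{lemma}

\begin{proof}
We have $\Delta\sim z^2\sim c^2$, which gives the first claim. In Lemma \ref{lem:cardano} we may take $v=z(z^4+10z^2+45)$ for $q=5$, and $v=W(z^2)/z$ for $q=7$. Expanding gives, respectively,
\[
v+24\delta=(z^2-3\delta z-8)(z+\delta)^3,\qquad
z(v-24\delta)=(z^2-3\delta z-7)(z^2+\delta z+1)^3 .
\]
In both cases the first factor on the right is $(z-\pi)(z+\bar\pi)$. Dividing by the identity with $\delta$ replaced by $-\delta$, we get $\beta\equiv(a/b)^{\pm1}$ modulo cubes.

The claim about $\Q(\zeta_q)$ is clear for $q=5$. The cubic subfield of $\Q(\zeta_7)$ is the splitting field of $x^3-21x-7$, whose Cardano radicand is $7\pi=\pi^3/\eta$.

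Finally, $\psi$ defines a geometrically connected cyclic cubic cover of the $t$-line over $k$. By (X1), it branches only at the two simple zeros of $J_M$, which are given by $z^2=\pi^2$ and $z^2=\bar\pi^2$. The cover is therefore
\[
y^3=\lambda\,\frac{z^2-\pi^2}{z^2-\bar\pi^2}=\lambda ab,\qquad\lambda\in k^\times.
\]
By (X2) at the cusp $t=\infty$, the constant $\lambda$ is a cube in $k(\zeta_q)$, so its class lies in $\langle\eta\rangle$. Now specialize by (X3).
\end{proof}

\section{\bf Unexplained entanglements --- the setting $p=2$}\label{sec:two}

Here $T$ is a quotient of a subgroup of $S_3$. So either $K=\Q(\sqrt\Delta)$ is quadratic, or $K=K_2$ and $T$ is $\zZ3$ or $S_3$.

\begin{prop}\label{prop:quad}
A curve with an unexplained $(2,q)$-entanglement of type $\zZ2$ belongs to a family of that level and type in Table \ref{tab:families}. Every member of these families has $\sqrt\Delta\in K$. For $q=3,5,7,13$, such an entanglement occurs for infinitely many $j$.
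\end{prop}

\begin{proof}
Suppose that $\sqrt\Delta\in K_q$ and $\Delta\not\sim1,q^*$. By Lemma \ref{lem:sub}(1) and (2), we are in the Borel or Cartan case.

\emph{Case 1: $G_q$ is $\gp{5Ns}$ or $\gp{11Nn}$.} For some quadratic character $\psi$ of $G_q$, the group $G$ lies in
\[
G'=\{(\sigma,\tau)\in\GL_2(\F_2)\times G_q:\sgn\sigma=\psi(\tau)\}.
\]
This group contains $-I$, because $-I$ is a square in $G_q$. By Lemma \ref{lem:sig}(2), the double cover $X_{G'}\to X_{G_q}$ branches at every cusp. For $\gp{5Ns}$ there are three cusps, so the genus is positive and Lemma \ref{lem:rank}(1) applies. For $\gp{11Nn}$ the base has genus $1$, so the genus is at least $2$. Both cases are discarded.

\emph{Case 2: any other Cartan case, or $G_q\subseteq q\gp{B}$ with $q\in\{5,13\}$ and $d(t)\not\sim1,q$.} Here $j=J_M(t)$ for the corresponding group $M$, and $\Delta\sim d(t)h(t)$. By Lemma \ref{lem:quad},
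\begin{equation}\label{eq:h}
h(t)\sim1\quad\text{or}\quad h(t)\sim q^*.
\end{equation}
Conversely, that lemma shows that \eqref{eq:h} always implies $\sqrt\Delta\in K_q$.

For $q\neq7$, the polynomial $h$ is linear or is $5-t^2$, and Table \ref{tab:families} lists the solutions. For $\gp{3Ns}$ one family suffices, since $t\mapsto-3/t$ preserves $J_M$ and exchanges the two conditions. For $\gp{7Ns}$ we have $h=f_1$. For $\gp{7Nn}$, the substitution $t=(3x-4)/(x-2)$ gives $h(t)=16f_1(x)/(x-2)^4$. In both cases Lemma \ref{lem:rank}(3) removes $h(t)\sim-7$, and we are left with $y^2=f_1(x)$.

\emph{Case 3: $G_q\subseteq q\gp{B}$, where either $q\in\{3,7\}$, or $q\in\{5,13\}$ and $d(t)\sim1$ or $q$.} A $q$-isogeny preserves $K_2$ and exchanges $\chi$ with $\varepsilon/\chi$, so it also preserves the quadratic subfields of $K_q$. For $q=5,13$ it replaces $t$ by $d(0)/t$, and $d(d(0)/t)=d(0)d(t)/t^2\sim q\,d(t)$. After applying it if necessary, we have $d(t)\sim1$, and so $E=\cE_s^{(D)}$ for some $s$ and $D$. By Lemma \ref{lem:twist}, our hypothesis forces $D\sim t$ or $D\sim q^*t$. Conversely, either condition gives $\sqrt\Delta\in K_q$.

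For the last claim, take $E=\cE_s^{(t)}$ with $s\neq q$ a prime. Then $t$ has odd valuation at $s$, so $\Delta\not\sim1,q^*$ and the entanglement is unexplained. The type is not $S_3$: for $q\geq5$ this follows from Lemma \ref{lem:sub}(3), and for $q=3$ Lemma \ref{lem:sub}(5) would force $\Delta\sim-3$.
\end{proof}

\begin{prop}\label{prop:cubic}
A curve with an unexplained $(2,q)$-entanglement of type $\zZ3$ or $S_3$ belongs to a family of that level and type in Table \ref{tab:families}. Every member of these families has $K=K_2$. Each family gives infinitely many $j$ with an unexplained entanglement of its type.
\end{prop}

\begin{proof}
\emph{The prime $q=3$.} By Lemma \ref{lem:sub}(5), $K_2=\Q(\omega,j^{1/3})$ is an $S_3$-field. So $\Delta\sim-3$, and $j=1728(1-w)(1+w)$ with $w\in\Q$. Lemma \ref{lem:cardano} with $v=24\delta w$ and Kummer theory give
\[
(1+w)/(1-w)\equiv\bigl((1-w)(1+w)\bigr)^{\pm1}\pmod{\Q(\omega)^{\times3}}.
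\]
Thus one of $1\mp w$ is a cube in $\Q(\omega)$, hence in $\Q$, and $j=1728s^3(2-s^3)$. Conversely, for such $j$ the same lemma gives $K_2=\Q(\omega,j^{1/3})\subseteq K_3$. This is an $S_3$-field whenever $s$ is a non-zero even integer, since $2-s^3$ is then not a cube.

\emph{Reduction to $\gp{5S4}$ and $\gp{7B}$.} Let $q\geq5$. If $T=\zZ3$, then Lemma \ref{lem:sub} puts us in the Borel case with $3\mid q-1$. If $q=13$, then $H\subseteq A_3\times\gp{13B}^1$. The group $A_3$ has signature $(2;0,2,1)$, so the product has signature $(28;0,4,2)$ and genus $1$. Lemma \ref{lem:ram} discards this case, leaving $q=7$.

If $T=S_3$, then Lemma \ref{lem:sub} shows that $G_q$ is $\gp{5S4}$, $\gp{5Nn}$, $\gp{7Ns}$, or $\gp{11Nn}$. The group $G$ is the graph of a surjection $G_q\to\GL_2(\F_2)$. This surjection kills scalars, so $-I\in G$. The group $\SL_2(\F_2)\times\{I\}$ acts simply transitively on the six cosets of $H$ over each coset of $G_q^1$. Hence an element $(\sigma,\tau)$ fixes at most as many of these six as there are elements of $\SL_2(\F_2)$ commuting with $\sigma$. So if $G_q$ has signature $(n;e_2,e_3,e_\infty)$, then $X_G$ has degree $6n$ and at most $2e_2$ and $3e_3$ elliptic points of orders $2$ and $3$. By Lemma \ref{lem:sig}(2), it has at most $3e_\infty$ cusps. Therefore
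\[
12(g-1)\geq6(n-e_2-2e_3-3e_\infty).
\]
The right side is $0$, $60$, $186$ for $\gp{5Nn}$, $\gp{7Ns}$, $\gp{11Nn}$. The first case is discarded by Lemma \ref{lem:rank}(1), and the other two have genus at least $2$.

\emph{The groups $\gp{5S4}$ and $\gp{7B}$.} We have $\Delta\sim5$ in the first case, by Lemma \ref{lem:sub}(2), and $\Delta\sim1$ in the second. So $z\in c\,\Q$ and Lemma \ref{lem:cubic} applies. By Lemma \ref{lem:sub}(2) and (3), the characters of $K_2/\Q(c)$ lie in $\Psi$. Since $K_2\not\subseteq\Q(\zeta_q)$, we obtain
\[
a/b\in(ab)^{\pm1}\langle\eta\rangle\quad\text{in }k^\times/k^{\times3}.
\]
Thus $a$ or $b$ lies in $\langle\eta\rangle$. Changing the sign of $z$ exchanges $a$ and $b$, so we may assume that $a\in\langle\eta\rangle$. Conversely, this condition gives $a/b\in\langle ab,\eta\rangle$, and so $K_2\subseteq K_q$.

To solve it, note that $a$ and $\eta$ are elements of norm $1$ in the quadratic field $\Q(c\delta)$. If $a/\eta^i$ is a cube in $k$, then it is the cube of an element of $\Q(c\delta)$ of norm $1$, which is $\mu/\bar\mu$ by Hilbert's Theorem 90. The condition is therefore
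\[
c(z-\pi)\in\Q^\times\pi^i\mu^3\quad\text{for some }\mu\in\Q(c\delta)^\times,
\]
with $i=0$ for $q=5$, and $i\in\{0,1,-1\}$ for $q=7$. Rational $\mu$ give only finitely many $z$, and otherwise we may scale $\mu$ by $\Q^\times$.

For $q=5$, take $\mu=s-c\delta$. Then $\mu^3=(s^3-45s)-3(s^2-5)c\delta$, while $2c(z-\pi)=(2\sqrt5z-5)-3c\delta$. Hence
\[
2\sqrt5\,z=5+\frac{s^3-45s}{s^2-5}.
\]
For $q=7$, take $\mu=s+\omega$. Then $\mu^3=P+Q\pi$, where $P=s^3-2s^2-s+1$ and $Q=s^2-s$. Using $\pi+\bar\pi=1$ and $\pi\bar\pi=7$, we get $\pi\mu^3=-7Q+(P+Q)\pi$ and $\bar\pi\mu^3=(P+7Q)-P\pi$. Hence
\[
z=-\frac PQ,\qquad z=\frac{7Q}{P+Q},\qquad\text{or}\qquad z=\frac{P+7Q}{P}.
\]
These are the families in Table \ref{tab:families}.

Finally, a member has an unexplained entanglement of the stated type unless $b\in\langle\eta\rangle$ as well. Since $a=\eta^i(\mu/\bar\mu)^3$, the cubic map $s\mapsto z$ branches only over $\pi$ and $\bar\pi$. So $b$ has three simple zeros and three simple poles as a function of $s$. The curves $y^3=\eta^eb$ with $e=0,1,2$ then have genus $4$, and Faltings' theorem over $k$ leaves only finitely many exceptional $s$.
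\end{proof}

\section{\bf Unexplained entanglements --- the setting $p=3$}\label{sec:three}

\begin{prop}\label{prop:three}
A curve has an unexplained $(3,q)$-entanglement if and only if $q=5$ and it belongs to one of the two families of level $(3,5)$ in Table \ref{tab:families}. In that case $K$ is the quadratic field $F$.
\end{prop}

\begin{proof}
Let the entanglement be unexplained, and suppose first that $3$ divides $|T|$. By Lemma \ref{lem:sub}(5), $K_q$ contains the $S_3$-field $\Q(\omega,j^{1/3})$. By the rest of that lemma, $G_q$ is the normalizer of a Cartan subgroup $C$, with Cartan field $\Q(\omega)$. The group $H$ fixes $\omega$, and its action on $j^{1/3}$ can be read modulo $3$ or modulo $q$. Thus
\[
H\subseteq H'=\{(\sigma,\tau)\in\SL_2(\F_3)\times C^1:\psi(\sigma)=\psi'(\tau)\}
\]
for some characters $\psi,\psi'$ of order $3$. By Lemma \ref{lem:sig}(2), the triple cover $X_{H'}\to X_C$ is totally ramified at every cusp. The curve $X_C$ has degree $q(q\pm1)$ over the $j$-line, so it has at least $q-1\geq4$ cusps. Riemann--Hurwitz gives $2g-2\geq-6+8$, and this case is discarded.

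So $T$ is a $2$-group. By Lemma \ref{lem:sub}(1) and (2), each of $G_3$ and $G_q$ is in the Borel or Cartan case. Table \ref{tab:sig} gives the genera of the resulting products. After Lemma \ref{lem:rank}(2), what remains is $G_3=\gp{3Nn}$, with $G_q$ contained in $\gp{5B}$, $\gp{5Ns}$, $\gp{5Nn}$, or $\gp{7Nn}$. The last three products have genus $1$, and $\gp{3Nn}^1=Q_8$, so Lemma \ref{lem:ram} discards them.

We now have $j=\gamma^3=J_{\gp{5B}}(t)$ with $\gamma,t\in\Q$. Hence $t=x^3$ and $\gamma=(x^6+10x^3+5)/x$ for some $x\in\Q$. Put
\[
d_3=\gamma^2+12\gamma+144,\qquad d_5=x^6+22x^3+125.
\]
The curves $\kappa y^2=d_5$ with $\kappa\in\{1,5,-3,-15\}$ have genus $2$, so we may assume that $\sqrt{d_5}\notin\Q(\zeta_{15})$. By Lemmas \ref{lem:sub} and \ref{lem:quad}, $K$ is abelian and lies in $\Q(\sqrt{-3},\sqrt{d_3})$. It is thus generated by its quadratic subfields, and Lemma \ref{lem:quad} gives
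\[
K=\Q(\sqrt{-3},\sqrt{d_3})\cap\Q(\sqrt5,\sqrt{d_5}).
\]
As $K\not\subseteq\Q(\zeta_{15})$, we must have $d_3d_5\sim1$, $5$, $-3$, or $-15$. The two expressions for $j-1728$ give $(\gamma-12)d_3\sim td_5$, and so
\[
d_3d_5\sim x(\gamma-12)=(x^2-2x+5)(x^2+x-1)^2.
\]
This is positive. Therefore $x^2-2x+5\sim1$ or $5$, and $K=\Q(\sqrt{d_3})$. The first condition is solved by $x=1+s-1/s$, and $x\mapsto5/x$ exchanges the two conditions.

Conversely, for such $x$ we have $d_3\sim d_5$ or $5d_5$. By Lemma \ref{lem:quad}, $\sqrt{d_3}\in K$. Outside the finite set just discarded, $\sqrt{d_3}\notin\Q(\zeta_{15})$, so the entanglement is unexplained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p<q$; we have discarded only finitely many $j$. If $E$ has an unexplained $(p,q)$-entanglement of type $T$, then $p\leq3$ by Proposition \ref{prop:small}. By Propositions \ref{prop:quad}, \ref{prop:cubic}, and \ref{prop:three}, $E$ belongs to a family of level $(p,q)$ and type $T$ with $F=K$. The same propositions show that $F\subseteq K$ for every family of that level containing $E$, which proves (2). They also show that each of the eight pairs occurs for infinitely many $j$, which completes (1).
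\end{proof}

\section{\bf Appendix --- Tables}\label{sec:tables}

\subsection{Signatures}
The first four rows of Table \ref{tab:sig} are classical. For $\gp{5Ns}$ and $\gp{11Nn}$ they follow by counting the elements of orders $4$ and $3$ in $M^1$, all cusps having width $\ell$. The others can be read from the maps below. The last three rows follow from \eqref{eq:genus} and Lemma \ref{lem:sig}(1).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|ccc|cccc|ccc|c|c|}\hline
M&\gp{3B}&\gp{3Ns}&\gp{3Nn}&\gp{5S4}&\gp{5B}&\gp{5Ns}&\gp{5Nn}&\gp{7B}&\gp{7Ns}&\gp{7Nn}&\gp{11Nn}&\gp{13B}\\\hline\hline
n&4&6&3&5&6&15&10&8&28&21&55&14\\
e_2&0&2&3&1&2&3&2&0&4&5&7&2\\
e_3&1&0&0&2&0&0&1&2&1&0&1&2\\
e_\infty&2&2&1&1&2&3&2&2&4&3&5&2\\\hline
\text{genus of }\gp{3B}\times M&&&&&1&3&2&1&6&5&14&3\\
\text{genus of }\gp{3Ns}\times M&&&&&1&4&3&3&9&6&20&5\\
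\text{genus of }\gp{3Nn}\times M&&&&&0&1&1&2&3&1&7&2\\\hline
\end{array}$
\medskip
\caption{Signatures at prime level and genera of products.}\label{tab:sig}
\end{table}

\subsection{The $j$-maps at prime level}\label{sub:maps}
Up to a change of coordinate, the maps $J_M$ are those of \cite{SZ17,Zyw15}. The factorizations of $J_M-1728$ can be checked by expanding.

For the Borel groups, $J_M=UV^3/t$ and $J_M-1728=dW^2/t$, and we put $h=t$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|llll}
M&U&V&d&W\\\hline
\gp{3B}&t+27&t+3&1&t^2+18t-27\\
\gp{5B}&1&t^2+10t+5&t^2+22t+125&t^2+4t-1\\
\gp{7B}&t^2+13t+49&t^2+5t+1&1&t^4+14t^3+63t^2+70t-7\\
\gp{13B}&t^2+5t+13&V_{13}&t^2+6t+13&W_{13}
\end{array}
\]
Here
\[
V_{13}=t^4+7t^3+20t^2+19t+1,\qquad W_{13}=t^6+10t^5+46t^4+108t^3+122t^2+38t-1.
\]
For $\gp{5B}$ and $\gp{13B}$, the Fricke involution is $t\mapsto d(0)/t$.

For $\gp{5S4}$, we have $J_M=t^3(t^2+5t+40)$ and $J_M-1728=(t-3)(t^2+4t+24)^2$.

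For the Cartan normalizers, $J_M-1728=dhS^2$ with the following data, in which $f_1=t^3-4t^2+3t+1$ and $f_2=t^3-7t^2+7t+7$.
{\allowdisplaybreaks
\begin{align*}
\gp{3Nn}\colon\quad&J_M=t^3,\qquad d=t^2+12t+144,\qquad h=t-12,\qquad S=1.\\[4pt]
\gp{3Ns}\colon\quad&J_M=27(t-2-3/t)^3,\qquad d=t^2-6t-3,\qquad h=3t,\qquad S=3(t^2+3)/t^2.\\[4pt]
\gp{5Nn}\colon\quad&J_M=8000t^3(t+1)(t^2-5t+10)^3/(t^2-5)^5,\\*
&d=-(2t^2-10t+15),\qquad h=5-t^2,\\*
&S=8(7t^4-45t^3+30t^2-25t-75)/(t^2-5)^3.\\[4pt]
\gp{7Nn}\colon\quad&J_M=64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3/f_2^7,\\*
&d=-(2t^4-14t^3+21t^2+28t+7),\qquad h=(3-t)f_2,\\*
&S=56(t^4-14t^2+56t+21)(t^4-7t^3+14t^2-7t+7)/f_2^4.\\[4pt]
\gp{7Ns}\colon\quad&J_M=t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3/f_1^7,\\*
&d=t^4-10t^3+27t^2-10t-27,\qquad h=f_1,\\*
&S=(t^{12}-16t^{11}+108t^{10}-396t^9+845t^8-1014t^7+581t^6\\*
&\qquad\quad-384t^5+1398t^4-2090t^3+1067t^2-324t+8)/f_1^4.
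\end{align*}}

\subsection{The families}
In Table \ref{tab:families}, each formula for $t$ defines the family of all $E/\Q$ with $j(E)=J_M(t)$. The parameter $s$ runs over $\Q$, and $P=s^3-2s^2-s+1$, $Q=s^2-s$. The parameter $x$ runs over the $x$-coordinates of the rational points of $y^2=f_1(x)$, which is the rank one curve \texttt{196a1} of \cite{Cre97}.

Only the families in the first two rows depend on the twist. They use the curve $\cE_s$ and the function $t=t(s)$ of Subsection \ref{sub:twist}, and their $j$-invariants are $J_{q\gp{B}}(t)$ and $J_{q\gp{B}}(d(0)/t)$, respectively.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|c|c|c|l|}\hline
\textsc{Level}&\textsc{Type}&F&M&\textsc{Families}\\\hline\hline
(2,q)&\zZ2&\Q(\sqrt\Delta)&q\gp{B}&\cE_s^{(t)},\ \ \cE_s^{(q^*t)}\quad(q=3,5,7,13)\\
(2,q)&\zZ2&\Q(\sqrt\Delta)&q\gp{B}&\text{their $q$-isogenous curves}\quad(q=5,13)\\\hline
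(2,3)&\zZ2&\Q(\sqrt\Delta)&\gp{3Nn}&t=12+s^2,\quad t=12-3s^2\\
(2,3)&\zZ2&\Q(\sqrt\Delta)&\gp{3Ns}&t=3s^2\\
(2,5)&\zZ2&\Q(\sqrt\Delta)&\gp{5B}&t=s^2,\quad t=5s^2\\
(2,5)&\zZ2&\Q(\sqrt\Delta)&\gp{5Nn}&t=\frac{s^2+4s-1}{s^2+1},\quad t=\frac{10s}{s^2+5}\\
(2,7)&\zZ2&\Q(\sqrt\Delta)&\gp{7Ns}&t=x\\
(2,7)&\zZ2&\Q(\sqrt\Delta)&\gp{7Nn}&t=\frac{3x-4}{x-2}\\
(2,13)&\zZ2&\Q(\sqrt\Delta)&\gp{13B}&t=s^2,\quad t=13s^2\\\hline
(2,3)&S_3&K_2&&j=1728s^3(2-s^3)\\
(2,5)&S_3&K_2&\gp{5S4}&t=3+\frac1{20}\bigl(5+\frac{s^3-45s}{s^2-5}\bigr)^2\\
(2,7)&\zZ3&K_2&\gp{7B}&t=\bigl(\frac PQ\bigr)^2,\ \ t=\bigl(\frac{7Q}{P+Q}\bigr)^2,\ \ t=\bigl(\frac{P+7Q}{P}\bigr)^2\\\hline
(3,5)&\zZ2&\Q(\sqrt{\gamma^2+12\gamma+144})&\gp{5B}&t=\bigl(\frac{s^2+s-1}{s}\bigr)^3,\quad t=\bigl(\frac{5s}{s^2+s-1}\bigr)^3\\\hline
\end{array}$
\medskip
\caption{The families of Theorem \ref{thm:main}. In the last row, $\gamma$ is the rational cube root of $j$.}\label{tab:families}
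\end{table}

\begin{thebibliography}{DLRM23}

\bibitem[BJ16]{BJ16} J.~Brau and N.~Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016), 925--936.

\bibitem[Cre97]{Cre97} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[DGJ22]{DGJ22} H.~B. Daniels and E.~Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, Exp. Math. \textbf{31} (2022), 518--536.

\bibitem[DLRM23]{DLRM23} H.~B. Daniels, \'A.~Lozano-Robledo, and J.~S. Morrow, \emph{Towards a classification of entanglements of Galois representations attached to elliptic curves}, Rev. Mat. Iberoam. \textbf{39} (2023), 803--844.

\bibitem[DM22]{DM22} H.~B. Daniels and J.~S. Morrow, \emph{A group theoretic perspective on entanglements of division fields}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 827--858. Cited as in arXiv:2008.09886.

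\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FLHS15]{FLHS15} N.~Freitas, B.~V. Le~Hung, and S.~Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

\bibitem[Fre21]{Fre21} S.~Frengley, \emph{Congruences of elliptic curves arising from non-surjective mod $N$ Galois representations}, arXiv:2111.05813.

\bibitem[JM22]{JM22} N.~Jones and K.~McMurdy, \emph{Elliptic curves with non-abelian entanglements}, New York J. Math. \textbf{28} (2022), 182--229.

\bibitem[RSZB22]{RSZB22} J.~Rouse, A.~V. Sutherland, and D.~Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, with an appendix with J.~Voight, Forum Math. Sigma \textbf{10} (2022), e62. Numbering as in arXiv:2106.11141.

\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

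\bibitem[Shi71]{Shi71} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Sil94]{Sil94} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[SZ17]{SZ17} A.~V. Sutherland and D.~Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017), 1199--1229.

\bibitem[Zyw15]{Zyw15} D.~Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}
\end{document}
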